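# A short proof of the large deviation principle for the stochastic heat equation with rough noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Wang and Zhang proved a Freidlin–Wentzell large deviation principle for the nonlinear stochastic heat equation on $\mathbb R$, driven by noise that is white in time and fractional in space with Hurst index $H\in(\frac14,\frac12)$. We give a short proof from one convolution estimate, one estimate on the nonlinearity, and Girsanov's theorem. The proof also removes their spatial decay assumption on the coefficient, applies to probabilistically weak solutions, and gives bounds at each fixed noise level.

## 1. Introduction

### 1.1 Setting

Fix $T>0$ and $H\in(\frac14,\frac12)$, and write $\Delta_hf(x)=f(x+h)-f(x)$. Let $\mathcal H$, with inner product $\langle\cdot,\cdot\rangle$, be the completion of $C_c^\infty(\mathbb R)$ under
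$$\|\psi\|_{\mathcal H}^2=H(\tfrac12-H)\iint|\Delta_h\psi(y)|^2\,|h|^{2H-2}\,dy\,dh .$$
It contains every $\psi\in L^2(\mathbb R)$ for which the right side is finite. The noise is a cylindrical Wiener process $W$ on $\mathcal H$, relative to a filtration $(\mathcal F_t)$ satisfying the usual conditions. We study
$$\partial_tu^\varepsilon=\partial_x^2u^\varepsilon+\sqrt\varepsilon\,\sigma(t,x,u^\varepsilon)\dot W,\qquad u^\varepsilon(0,\cdot)=1 .$$

Let $G_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$. For a field $f$ on $[0,T]\times\mathbb R$ and a control $g\in L^2([0,T];\mathcal H)$, put $f_s=f(s,\cdot)$ and
$$Jf(t,x)=\int_0^t\langle G_{t-s}(\cdot-x)f_s,\,dW_s\rangle,\qquad J_gf(t,x)=\int_0^t\langle G_{t-s}(\cdot-x)f_s,\,g_s\rangle\,ds .$$
Write $\sigma(u)$ for the field $\sigma(t,x,u(t,x))$. A *solution* is a continuous adapted field satisfying, almost surely for each $(t,x)$,
$$u^\varepsilon=1+\sqrt\varepsilon\,J\sigma(u^\varepsilon).\tag{1}$$
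The *skeleton equation* is
$$u^g=1+J_g\sigma(u^g).\tag{2}$$
Set
$$L(g)=\tfrac12\int_0^T\|g_s\|_{\mathcal H}^2\,ds,\qquad S^N=\{g:L(g)\le N\},\qquad I(\varphi)=\inf\{L(g):u^g=\varphi\},$$
with $\inf\emptyset=\infty$. The state space is $\mathcal C=C([0,T]\times\mathbb R)$, with the metric
$$d(u,v)=\sum_{n\ge1}2^{-n}\max_{t\le T,\,|x|\le n}\big(|u-v|(t,x)\wedge1\big).$$

### 1.2 Known results

For $\sigma=\sigma(u)$ with $\sigma(0)=0$, well-posedness is due to Hu, Huang, Lê, Nualart and Tindel [6], and the large deviation principle (LDP) to Hu, Nualart and Zhang [7]. Hu and Wang [8] removed the condition $\sigma(0)=0$ from the well-posedness theory. They use the probability density $\lambda(x)=c_H(1+x^2)^{H-1}$ and solve (1) in the spaces $\mathcal Z^p_{\lambda,T}$ with norm
$$\sup_{t\le T}\|u_t\|_{L^p(\mathbb P\otimes\lambda)}+\sup_{t\le T}\Big(\int_{\mathbb R}\|\Delta_hu_t\|^2_{L^p(\mathbb P\otimes\lambda)}|h|^{2H-2}dh\Big)^{1/2}.$$
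Li, Wang and Zhang [11] work in this framework under the following hypothesis.

**(H)** The functions $\sigma,\sigma_x,\sigma_u,\sigma_{xu}$ are continuous. The functions $\sigma(t,x,0)$, $\sigma_x(t,x,0)$, $\sigma_u$, $\sigma_{xu}$ are bounded. For some $p_0>6/(4H-1)$,
$$|\sigma_u(t,x,a)-\sigma_u(t,x,b)|\le C\lambda(x)^{1/p_0}|a-b|.\tag{3}$$

Condition (3) persists when $p_0$ is increased. Under (H), equation (1) has a unique strong solution, and it lies in $\mathcal Z^p_{\lambda,T}$ for every $p\ge p_0$ ([8, Theorems 1.5 and 1.6, with Lemmas 4.5–4.6 for the solution space]).

The main theorem of [11] states that **under (H), these solutions satisfy the LDP in $\mathcal C$ with rate function $I$.** I know of no other proof of it. Gerencsér [5] simplified the well-posedness theory on the torus, but treats neither the line nor large deviations.

### 1.3 The result

We assume only the following.

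**(A)** The function $\sigma$ is continuous and is differentiable in $u$. There is a constant $K$ such that, for all $t,x,y,a,b$,
$$|\sigma(t,x,0)|\le K,\qquad |\sigma(t,x,0)-\sigma(t,y,0)|\le K|x-y|,$$
$$|\sigma_u(t,x,a)|\le K,\qquad|\sigma_u(t,x,a)-\sigma_u(t,y,b)|\le K(|x-y|+|a-b|).$$

We use one family of norms, a variant of those in [6, 8]. Let
$$m(dx)=\tfrac12e^{-|x|}dx,\qquad \nu(dh)=\mathbf 1_{\{|h|\le1\}}|h|^{2H-2}dh .$$
For $f=f(\omega,x)$, let $\|f\|_p$ be its norm in $L^p(\mathbb P\otimes m)$ if $p<\infty$, and let $\|f\|_\infty=\sup_{\omega,x}|f|$. For a field $u$, $2\le p\le\infty$ and $\kappa\ge0$, put
$$|f|_p^2=\|f\|_p^2+\int\|\Delta_hf\|_p^2\,\nu(dh),\qquad \|u\|_{p,\kappa}=\sup_{t\le T}e^{-\kappa t}|u_t|_p .$$
These norms increase with $p$, and different values of $\kappa$ give equivalent norms. Let $X_p$ be the set of continuous fields with $\|u\|_{p,0}<\infty$.

**Theorem.** *Assume (A).*

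*(a) For each $g\in L^2([0,T];\mathcal H)$, equation (2) has exactly one deterministic solution $u^g\in X_2$. The sets $\{I\le N\}$ are compact in $\mathcal C$.*

*(b) For each $N>0$ there is a constant $C_N$, depending only on $N,H,T,K$, with the following property. If $\varepsilon\in(0,1]$ and $u^\varepsilon\in X_{80}$ solves (1) on some filtered probability space, then for all $\delta>0$ and $g\in S^N$,*
$$\mathbb P\big(d(u^\varepsilon,u^g)<\delta\big)\ \ge\ \Big(\frac12-\frac{C_N\sqrt\varepsilon}{\delta}\Big)e^{-L(g)/\varepsilon},\tag{4}$$
$$\mathbb P\big(d(u^\varepsilon,\{I\le N\})\ge\delta\big)\ \le\ \exp\Big[-\frac N\varepsilon\Big(1-\frac{C_N\sqrt\varepsilon}{\delta}\Big)\Big].\tag{5}$$

*(c) Every family of such solutions satisfies the LDP. That is, for closed $F\subset\mathcal C$ and open $O\subset\mathcal C$,*
$$\limsup_{\varepsilon\to0}\varepsilon\log\mathbb P(u^\varepsilon\in F)\le-\inf_FI,\qquad\liminf_{\varepsilon\to0}\varepsilon\log\mathbb P(u^\varepsilon\in O)\ge-\inf_OI .$$

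The exponent $80$ is only a convenient choice. No bound on $\|u^\varepsilon\|_{80,0}$ is assumed beyond its finiteness for each $\varepsilon$.

**This contains the main theorem of [11].** Since $\lambda$ is bounded, (H) implies (A). Since $e^{-|x|}\le C\lambda(x)$, every continuous field in $\mathcal Z^p_{\lambda,T}$ lies in $X_p$. So the solutions considered in [11] lie in $X_{80}$. The skeleton of [11] is also taken in $\mathcal Z^p_{\lambda,T}$, so by (a) the two rate functions coincide.

### 1.4 What is new

The proof in [11] mollifies the inner product to construct the skeleton, and uses a second approximation scheme for the controlled stochastic equation. It then needs the factorization method, a series of weighted heat kernel lemmas from [8], a localization of the solutions, a tightness argument, and the weak convergence criteria of [2, 12]. None of these is used here. Two observations make this possible.

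1. The skeleton needs no weight. It is bounded and Hölder continuous on the whole line, uniformly over $S^N$.
2. The Lipschitz estimate for $\sigma(u)-\sigma(v)$ needs such a uniform bound on $v$ alone.

Taking $v$ to be the skeleton therefore gives a linear inequality for $u^\varepsilon-v$ with deterministic constants.

The statement is also stronger than that of [11]. It gives the bounds (4) and (5) at fixed $\varepsilon$, does not require uniqueness for (1), and drops the decay in (3). If $\sigma$ does not depend on $x$, then (3) forces $\sigma$ to be affine in $u$, whereas (A) allows, for example, $\sigma(u)=2+\sin u$. For such coefficients, weak solutions in $X_{80}$ exist by [8, Theorem 1.5]; see also [13, §2.1].

**Inputs and credit.** As in [11], the theory of [8] supplies the process $u^\varepsilon$ and its solution space. The proof of the Theorem uses no result from [8] or [11]. It uses standard stochastic calculus (see [9, Chapter III] for changes of measure) and the Sobolev embedding stated in (16).

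Comparing the solution with the skeleton driven by the same random control is an idea of Matoussi, Sabbagh and Zhang [12]. One-sided estimates are familiar from weak–strong uniqueness and local monotonicity arguments; compare [5]. The control used for (5) is Föllmer's drift [4], which also underlies the variational formulas in [1, 10].

Below, $C$ denotes constants depending only on $H,T,K,N,p$. They never depend on $\varepsilon$, $\kappa$, the control, or the probability measure.

## 2. Two estimates

The assumption $H>\frac14$ enters through two facts:
$$\int|h|^{1/2}\,\nu(dh)<\infty,\qquad\int_0^Tt^{H-5/4}\,dt<\infty.\tag{6}$$
Put $\theta=\frac12(H-\frac14)>0$.

**Lemma 1 (convolution).** *Let $f\in X_p$, and suppose that either*

- *$V=Jf$, with $f$ adapted and $2\le p<\infty$; or*
- *$V=J_gf$, with $g$ a possibly random element of $S^N$ and $2\le p\le\infty$.*

*Then for $\kappa>0$, $|h|\le1$ and $t,t'\in[0,T]$,*
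$$\|V\|_{p,\kappa}\le C\kappa^{-\theta}\|f\|_{p,\kappa},\tag{7}$$
$$\|V(t',\cdot+h)-V(t,\cdot)\|_p\le C\big(|h|^{1/4}+|t'-t|^{1/8}\big)\|f\|_{p,0}.\tag{8}$$

For $p<\infty$, each $V_t$ is understood as an element of $L^p(\mathbb P\otimes m)$. For $p=\infty$, the proof shows that $V$ is defined at every point.

*Proof.* **Step 1: a general kernel.** For a deterministic function $\phi$, define
$$|\phi|_*^2=\int\phi(y)^2e^{|y|}\,dy,\qquad[\phi]^2=|\phi|_*^2+\int|\Delta_h\phi|_*^2\,\nu(dh).$$
Since $|h|^{2H-2}$ is integrable on $\{|h|>1\}$,
$$\|\psi\|_{\mathcal H}^2\le C\|\psi\|_{L^2}^2+C\int\|\Delta_h\psi\|_{L^2}^2\,\nu(dh).$$
Apply this to $\psi(y)=\phi(y)f_s(x+y)$. Translation invariance and the product rule for $\Delta_h$ give
$$\begin{aligned}\|\phi(\cdot-x)f_s\|_{\mathcal H}^2\le{}&C\int\phi(y)^2f_s(x+y)^2\,dy\\&+C\iint\Big(\phi(y)^2|\Delta_hf_s(x+y)|^2+|\Delta_h\phi(y)|^2f_s(x+y+h)^2\Big)dy\,\nu(dh).\end{aligned}\tag{9}$$
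A shift of $x$ by $y$ multiplies $\|\cdot\|_p^2$ by at most $e^{|y|}$. By Minkowski's inequality, the right side of (9), as a function of $(\omega,x)$, therefore has $\|\cdot\|_{p/2}$-norm at most $C[\phi]^2|f_s|_p^2$.

Now let $(\phi_s)$ be deterministic kernels, and let $U(x)$ be either
$$\int_0^T\langle\phi_s(\cdot-x)f_s,dW_s\rangle\qquad\text{or}\qquad\int_0^T\langle\phi_s(\cdot-x)f_s,g_s\rangle\,ds .$$
Use the Burkholder–Davis–Gundy inequality in the first case and the Cauchy–Schwarz inequality in the second. In both cases,
$$\|U\|_p^2\le C\Big\|\int_0^T\|\phi_s(\cdot-x)f_s\|_{\mathcal H}^2\,ds\Big\|_{p/2}\le C\int_0^T[\phi_s]^2\,|f_s|_p^2\,ds.\tag{10}$$

**Step 2: the heat kernel.** Shifts by at most $1$ are uniformly bounded for $|\cdot|_*$ and for $[\cdot]$. Since $\Delta_h\phi=\int_0^h\phi'(\cdot+a)\,da$, it follows that for $|h|\le1$,
$$|\Delta_h\phi|_*\le C\min\big(|\phi|_*,\,|h|\,|\phi'|_*\big),\qquad[\Delta_h\phi]\le C\min\big([\phi],\,|h|\,[\phi']\big).$$
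Scaling gives $|\partial_x^kG_t|_*^2\le Ct^{-k-1/2}$ for $0<t\le T$ and $k\le3$. So for $k=0,1,2$,
$$[\partial_x^kG_t]^2\le Ct^{-k-1/2}\Big(1+\int_{\mathbb R}\min(1,h^2/t)\,|h|^{2H-2}dh\Big)\le Ct^{H-1-k}.$$
Using also $\partial_tG=\partial_x^2G$, we obtain for $|h|\le1$ and $0<t\le t+r\le T$:
$$\begin{aligned}[G_t]^2&\le Ct^{H-1}\le Ct^{H-5/4},\\ [\Delta_hG_t]^2&\le Ct^{H-1}\min(1,h^2/t)\le Ct^{H-5/4}|h|^{1/2},\\ [G_{t+r}-G_t]^2&\le Ct^{H-1}\min(1,r^2/t^2)\le Ct^{H-5/4}r^{1/4}.\end{aligned}$$

**Step 3: conclusion.** Set $G_t=0$ for $t\le0$. Take $\phi_s=G_{t-s}$ and $\phi_s=\Delta_{-h}G_{t-s}$ in (10). For $0<|h|\le1$ and $\kappa\ge0$,
$$\|V_t\|_p^2+|h|^{-1/2}\|\Delta_hV_t\|_p^2\le Ce^{2\kappa t}\|f\|_{p,\kappa}^2\int_0^Tr^{H-5/4}e^{-2\kappa r}\,dr .$$
For $\kappa>0$ the last integral is at most $C\kappa^{-2\theta}$, so (7) follows from (6). The case $\kappa=0$ gives the spatial part of (8).

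For the temporal part, take $\phi_s=G_{t+r-s}-G_{t-s}$. Splitting the time integral at $s=t$ gives $\int_0^T[\phi_s]^2ds\le C(r^{1/4}+r^H)\le Cr^{1/4}$. ∎

**Lemma 2 (nonlinearity).** *For $2\le p\le\infty$, $\kappa\ge0$, $u\in X_p$ and $v\in X_\infty$,*
$$\|\sigma(u)-\sigma(v)\|_{p,\kappa}\le C\big(1+\|v\|_{\infty,0}\big)\|u-v\|_{p,\kappa},\qquad\|\sigma(u)\|_{p,\kappa}\le C\big(1+\|u\|_{p,\kappa}\big).$$

*Proof.* Fix $t$ and omit it from the notation. Put $w=u-v$ and
$$f(x)=\sigma(x,u(x))-\sigma(x,v(x))=\int_0^{w(x)}\sigma_u(x,v(x)+a)\,da .$$
To pass from $x$ to $x+h$, first change the integrand and then the upper limit. By (A),
$$|f|\le K|w|,\qquad|\Delta_hf|\le K|w|\big(|h|+|\Delta_hv|\big)+K|\Delta_hw|.\tag{11}$$
Hence
$$\|\Delta_hf\|_p\le K\|w\|_p\big(|h|+\|\Delta_hv\|_\infty\big)+K\|\Delta_hw\|_p .$$
Taking the $L^2(\nu)$ norm proves the first claim. The second follows by taking $v=0$, because $\sigma(t,\cdot,0)$ is bounded and Lipschitz uniformly in $t$. ∎

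## 3. The skeleton

**Proposition 3.** *For $g\in S^N$, equation (2) has a unique deterministic solution $u^g\in X_2$. For $|h|\le1$ and all $t,t',x$,*
$$|u^g(t,x)|\le C,\qquad|u^g(t',x+h)-u^g(t,x)|\le C\big(|h|^{1/4}+|t'-t|^{1/8}\big).\tag{12}$$
*The map $g\mapsto u^g$ is continuous from $S^N$, with its weak topology, to $\mathcal C$.*

*Proof.* **Existence.** Let $Y$ be the Banach space of deterministic elements of $X_\infty$, and let $\Phi(v)=1+J_g\sigma(v)$. By Lemmas 1 and 2, $\Phi$ maps $Y$ into $Y$, and
$$\|\Phi(v)\|_{\infty,\kappa}\le1+C\kappa^{-\theta}\big(1+\|v\|_{\infty,\kappa}\big).$$
For $u\in X_p$ and $v\in Y$, the same lemmas give
$$\|\Phi(u)-\Phi(v)\|_{p,\kappa}\le C\kappa^{-\theta}\big(1+\|v\|_{\infty,0}\big)\|u-v\|_{p,\kappa}.\tag{13}$$

Choose $\kappa_0$, independent of $g\in S^N$, so large that $\Phi$ preserves the closed ball $B=\{v\in Y:\|v\|_{\infty,\kappa_0}\le2\}$. On $B$ we have $\|v\|_{\infty,0}\le2e^{\kappa_0T}$. By (13), $\Phi$ is a contraction on $B$ for the equivalent norm $\|\cdot\|_{\infty,\kappa}$ once $\kappa$ is large. Let $u^g$ be its fixed point. The bounds (12) follow from $u^g\in B$, Lemma 2, and (8) with $p=\infty$.

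**Uniqueness.** If $u\in X_2$ is another solution, apply (13) with $p=2$, $v=u^g$ and $\kappa$ large. This gives $u=u^g$.

**Continuity.** The weak topology on $S^N$ is compact and metrizable. Let $g_n\to g$ weakly in $S^N$. By (12) and the Arzelà–Ascoli theorem, $(u^{g_n})$ is relatively compact in $\mathcal C$. Let $u$ be the limit along a subsequence. Then $u$ satisfies (12), so $u\in Y$ by (6). It suffices to show that $u$ solves (2).

Put $f^n=\sigma(u^{g_n})-\sigma(u)$. Along the subsequence, $f^n\to0$ pointwise. By (11) and (12), $|f^n|\le C$ and $|\Delta_hf^n|\le C|h|^{1/4}$ for $|h|\le1$. Since $\int_0^T[G_s]^2ds<\infty$, dominated convergence on the right side of (9) gives, for each $(t,x)$,
$$|J_{g_n}f^n(t,x)|^2\le2N\int_0^t\|G_{t-s}(\cdot-x)f_s^n\|_{\mathcal H}^2\,ds\longrightarrow0 .$$
Also $J_{g_n}\sigma(u)(t,x)\to J_g\sigma(u)(t,x)$, because this is the pairing of $g_n$ with a fixed element of $L^2([0,T];\mathcal H)$. Passing to the limit in
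$$u^{g_n}=1+J_{g_n}\sigma(u)+J_{g_n}f^n$$
shows that $u$ solves (2). ∎

This proves part (a) of the Theorem, since
$$\{I\le N\}=\bigcap_{M>N}\{u^g:g\in S^M\}$$
is an intersection of compact sets.

## 4. The solution stays near the skeleton

From now on, $\varepsilon\in(0,1]$ and $u^\varepsilon\in X_{80}$ solves (1). Call $(g,\mathbb Q)$ an *$N$-tilt* if

- $g$ is a predictable $\mathcal H$-valued process with $L(g)\le N$;
- $\mathbb Q$ is a probability measure equivalent to $\mathbb P$, with $d\mathbb Q/d\mathbb P\in L^2(\mathbb P)$;
- $\widetilde W=W-\varepsilon^{-1/2}\int_0^\cdot g_s\,ds$ is a cylindrical $(\mathcal F_t)$-Wiener process under $\mathbb Q$.

For random $g$, define $u^g$ separately for each $\omega$. It is measurable by the continuity in Proposition 3.

**Proposition 4.** *There is a constant $C_N=C(N,H,T,K)$ such that every $N$-tilt satisfies*
$$\mathbb E_{\mathbb Q}\,d(u^\varepsilon,u^g)\le C_N\sqrt\varepsilon .$$

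*Proof.* Let $p=40$ and take all norms under $\mathbb Q$. Write $u=u^\varepsilon$, $v=u^g$ and $w=u-v$.

The constant in (12) is deterministic, so $\|v\|_{\infty,0}\le C$ by (6). The Cauchy–Schwarz inequality gives, for any $f$,
$$\|f\|_{L^{40}(\mathbb Q\otimes m)}\le\|d\mathbb Q/d\mathbb P\|_{L^2(\mathbb P)}^{1/40}\,\|f\|_{L^{80}(\mathbb P\otimes m)} .$$
Hence $\|u\|_{p,0}$ and $\|w\|_{p,0}$ are finite. This is the only use of the assumption $u^\varepsilon\in X_{80}$.

Let $\widetilde J$ denote $J$ with $\widetilde W$ in place of $W$. Subtracting (2) from (1) gives
$$w=\sqrt\varepsilon\,\widetilde J\sigma(u)+J_g\big(\sigma(u)-\sigma(v)\big).$$
By Lemma 2 and the bound on $v$, for all $\kappa\ge0$,
$$\sqrt\varepsilon\,\|\sigma(u)\|_{p,\kappa}+\|\sigma(u)-\sigma(v)\|_{p,\kappa}\le C\big(\sqrt\varepsilon+\|w\|_{p,\kappa}\big).\tag{14}$$
So (7) yields
$$\|w\|_{p,\kappa}\le C\kappa^{-\theta}\big(\sqrt\varepsilon+\|w\|_{p,\kappa}\big).$$
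Choose $\kappa$ with $C\kappa^{-\theta}\le\frac12$ and absorb the last term. Then apply (8), together with (14) for $\kappa=0$. For $|h|\le1$ we get
$$\|w\|_{p,0}\le C\sqrt\varepsilon,\qquad\|w(t',\cdot+h)-w(t,\cdot)\|_p\le C\sqrt\varepsilon\,\big(|h|+|t'-t|\big)^{1/8}.\tag{15}$$

It remains to pass to the supremum. On $D_j=[0,T]\times[j,j+1]$, the fractional Sobolev embedding [3, Theorem 8.2], with dimension $2$, exponent $40$ and smoothness $3/40$, gives for continuous $w$
$$\sup_{D_j}|w|^{40}\le C\int_{D_j}|w(z)|^{40}dz+C\iint_{D_j\times D_j}\frac{|w(z')-w(z)|^{40}}{|z'-z|^5}\,dz\,dz'.\tag{16}$$
By translation invariance, the constant does not depend on $j$.

Write $z=(t,x)$ and $z'=(t',x+h)$, and note that $dx\le Ce^{|j|}m(dx)$ on $[j,j+1]$. Take expectations in (16) and integrate in $x$ first. By (15), the numerator contributes a factor $|z'-z|^{40/8}$, which cancels the denominator. Thus
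$$\mathbb E_{\mathbb Q}\sup_{D_j}|w|^{40}\le Ce^{|j|}\varepsilon^{20}.$$
Summing over $-n\le j<n$ and using Jensen's inequality,
$$\mathbb E_{\mathbb Q}\max_{t\le T,\,|x|\le n}|w|\le Ce^{n/40}\sqrt\varepsilon .$$
Since $e^{1/40}<2$, multiplying by $2^{-n}$ and summing over $n$ proves the claim. ∎

## 5. The large deviation bounds

For predictable $g$ with $L(g)\le N$, let
$$\mathcal E_g=\exp\Big(\varepsilon^{-1/2}\int_0^T\langle g_s,dW_s\rangle-\varepsilon^{-1}L(g)\Big).$$
Novikov's criterion gives $\mathbb E\,\mathcal E_g=1$ and $\mathbb E\,\mathcal E_g^2\le e^{2N/\varepsilon}$. For any $N$-tilt $(g,\mathbb Q)$,
$$\varepsilon\log\mathcal E_g=L(g)+\sqrt\varepsilon\,\xi,\qquad\text{where}\quad\xi=\int_0^T\langle g_s,d\widetilde W_s\rangle\quad\text{and}\quad\mathbb E_{\mathbb Q}\,\xi=0.\tag{17}$$

**Proof of (4).** Let $g\in S^N$ be deterministic and put $d\mathbb Q=\mathcal E_g\,d\mathbb P$. By Girsanov's theorem, $(g,\mathbb Q)$ is an $N$-tilt. Under $\mathbb Q$ the variable $\xi$ is centred Gaussian, so $\mathbb Q(\xi\le0)\ge\frac12$.

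Let $A=\{d(u^\varepsilon,u^g)<\delta\}$. By (17), Proposition 4 and Markov's inequality,
$$\mathbb P(A)=\mathbb E_{\mathbb Q}\big[\mathbf 1_A\mathcal E_g^{-1}\big]\ge e^{-L(g)/\varepsilon}\,\mathbb Q\big(A\cap\{\xi\le0\}\big)\ge e^{-L(g)/\varepsilon}\Big(\frac12-\frac{C_N\sqrt\varepsilon}\delta\Big).$$
This is (4). ∎

**Proof of (5).** Now let $A=\{d(u^\varepsilon,\{I\le N\})\ge\delta\}$. We may assume $\mathbb P(A)>0$. We tilt the measure towards $A$, and stop tilting when the cost of the control reaches $N$.

Fix $\eta\in(0,1)$ and consider the càdlàg martingale
$$Z_t=\eta+(1-\eta)\frac{\mathbb P(A\mid\mathcal F_t)}{\mathbb P(A)} .$$
It has mean $1$ and satisfies $\eta\le Z_t\le1/\mathbb P(A)$. Its Kunita–Watanabe decomposition is
$$Z_t=Z_0+\int_0^t\langle k_s,dW_s\rangle+M_t,$$
where $k$ is predictable and square integrable, and $M$ is a martingale orthogonal to $W$. When the filtration is generated by $W$, as in [11], this is Itô's representation theorem and $M=0$.

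Define
$$\gamma_s=\frac{\sqrt\varepsilon\,k_s}{Z_{s-}},\qquad\tau=T\wedge\inf\Big\{t:\tfrac12\int_0^t\|\gamma_s\|_{\mathcal H}^2\,ds\ge N\Big\},\qquad g=\gamma\mathbf 1_{[0,\tau]},\qquad d\mathbb Q=Z_\tau\,d\mathbb P .$$
The density process of $\mathbb Q$ is $Z_{t\wedge\tau}$. Its covariation with $W(\psi)$, for $\psi\in\mathcal H$, is $\varepsilon^{-1/2}\int_0^tZ_{s-}\langle g_s,\psi\rangle\,ds$. By Girsanov's theorem and Lévy's characterization, $(g,\mathbb Q)$ is an $N$-tilt.

On $\{\tau<T\}$ we have $L(g)=N$. By (17), Jensen's inequality and $Z_\tau\le1/\mathbb P(A)$,
$$N\,\mathbb Q(\tau<T)\le\mathbb E_{\mathbb Q}L(g)=\varepsilon\,\mathbb E_{\mathbb Q}\log\mathcal E_g\le\varepsilon\log\mathbb E[Z_\tau\mathcal E_g]\le-\varepsilon\log\mathbb P(A).\tag{18}$$

We now bound $\mathbb Q(\tau<T)$ from below. Since $I(u^g)\le N$, we have $d(u^\varepsilon,u^g)\ge\delta$ on $A$. Proposition 4 therefore gives $\mathbb Q(A)\le C_N\sqrt\varepsilon/\delta$. On $A^c\cap\{\tau=T\}$ we have $Z_\tau=\eta$, so this event has $\mathbb Q$-probability at most $\eta$. Hence
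$$\mathbb Q(\tau<T)\ge1-\eta-C_N\sqrt\varepsilon/\delta .$$
Insert this into (18) and let $\eta\downarrow0$ to obtain (5). ∎

**Proof of (c).** Let $O$ be open and suppose $u^g\in O$. Some ball around $u^g$ lies in $O$, so (4) gives
$$\liminf_{\varepsilon\to0}\varepsilon\log\mathbb P(u^\varepsilon\in O)\ge-L(g).$$
Taking the supremum over such $g$ proves the lower bound.

Let $F$ be closed and nonempty. The upper bound is trivial if $\inf_FI=0$. Otherwise take $0<N<\inf_FI$. The compact set $\{I\le N\}$ is disjoint from $F$, so it lies at some distance $\delta>0$ from $F$. By (5),
$$\limsup_{\varepsilon\to0}\varepsilon\log\mathbb P(u^\varepsilon\in F)\le-N .$$
Letting $N\uparrow\inf_FI$ completes the proof of the Theorem. ∎

## References

1. M. Boué and P. Dupuis, A variational representation for certain functionals of Brownian motion, *Ann. Probab.* 26 (1998), 1641–1659.
2. A. Budhiraja, P. Dupuis and V. Maroulas, Large deviations for infinite dimensional stochastic dynamical systems, *Ann. Probab.* 36 (2008), 1390–1420.
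3. E. Di Nezza, G. Palatucci and E. Valdinoci, Hitchhiker's guide to the fractional Sobolev spaces, *Bull. Sci. Math.* 136 (2012), 521–573.
4. H. Föllmer, An entropy approach to the time reversal of diffusion processes, in *Stochastic Differential Systems*, Lect. Notes Control Inf. Sci. 69, Springer, 1985, 156–163.
5. M. Gerencsér, Analytically weak solutions to stochastic heat equations with spatially rough noise, arXiv:2404.18920.
6. Y. Hu, J. Huang, K. Lê, D. Nualart and S. Tindel, Stochastic heat equation with rough dependence in space, *Ann. Probab.* 45 (2017), 4561–4616.
7. Y. Hu, D. Nualart and T. Zhang, Large deviations for stochastic heat equation with rough dependence in space, *Bernoulli* 24 (2018), 354–385.
8. Y. Hu and X. Wang, Stochastic heat equation with general rough noise, *Ann. Inst. Henri Poincaré Probab. Stat.* 58 (2022), 379–423.
9. J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.
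10. J. Lehec, Representation formula for the entropy and functional inequalities, *Ann. Inst. Henri Poincaré Probab. Stat.* 49 (2013), 885–899.
11. R. Li, R. Wang and B. Zhang, A large deviation principle for the stochastic heat equation with general rough noise, arXiv:2205.13157.
12. A. Matoussi, W. Sabbagh and T. Zhang, Large deviation principles of obstacle problems for quasilinear stochastic PDEs, *Appl. Math. Optim.* 83 (2021), 849–879.
13. B. Qian, M. Tong, R. Wang and Y. Xiao, Local linearization and exact oscillations for the nonlinear stochastic heat equation with spatially rough noise, arXiv:2610.19535.
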